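# Excitability by long range activation in a one-side-fed reactor: existence of travelling pulses and scaling of the critical depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and computations indicate that a single autocatalytic step, run in a gel fed from one side, becomes excitable when the autocatalyst diffuses fast. We prove this for the two-variable model of the chlorite-tetrathionate reaction. When the diffusion ratio $d$ is large and the feed of autocatalyst is weak, a solitary pulse exists for every depth between a constant times $d^{1/2}$ and $\frac7{12}d^{15/14}$. It travels at a speed of order $d^{1/2}$, exhausts the substrate, and is followed by a complete return to the flow state. No pulse exists below a smaller constant times $d^{1/2}$. Excitability therefore sets in far below spatial bistability, which requires a depth of order $d$. Without autocatalyst in the feed, all reacted profiles are unstable above a value of $d$ that does not depend on the depth.

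---

A gel fed by diffusion through one face, known as a one-side-fed reactor, can behave in ways that its chemistry does not allow in a stirred tank. An autocatalytic reaction may sustain two different profiles across the gel, which is called spatial bistability. If the autocatalyst also diffuses faster than the substrates, the gel may oscillate or carry solitary pulses. Fuentes *et al.* [1], following Ref. [2], demonstrated this effect of long range activation by experiments and simulations on the chlorite-tetrathionate reaction. It was later studied in other geometries [3] and in the Landolt reaction [4]; see Ref. [5] for a review. The oscillatory bifurcation has been analyzed in a Galerkin approximation [6]. To our knowledge, the pulses have not been proved to exist, and no law has been established for the depths that support them.

The closest rigorous results concern flames with heat loss. They fall into two classes: plane flames with a volumetric loss [7,8], and flames in channels with a loss at the walls and kinetics of KPP type [9,10]. In both classes the waves are fronts, because the fuel is never renewed. Here the wave must return to its initial state, and both the loss of activator and the recovery take place through the boundary. The problem is two-dimensional, the speed is not fixed by a linearization, and the system has no comparison principle.

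Section I presents the model, the results, and a truncated model that can be solved by a fixed point theorem. Section II shows that the solution obtained does not feel the truncations, so that it is a true pulse. Section III treats the oscillatory instability of the reacted profiles. Section IV discusses the results.

## I. THEORETICAL MATERIALS

### A. The simple model

At stoichiometric feed, the simple model of Ref. [1] is

$$u_t=\nabla^2u-u^2v^2,\qquad v_t=d\,\nabla^2v+\gamma u^2v^2,\qquad \gamma=\tfrac{12}{7}. \tag{1}$$

The gel is the strip $0<x<l$, $y\in\mathbb R$. One has $u=1$ and $v=v_0$ at $x=0$, and no flux at $x=l$.

We measure $v$ in units of $\gamma$, time in units of $\gamma^{-2}$, and lengths in units of $\sqrt d/\gamma$. With

$$\varepsilon=1/d,\qquad L=\gamma l/\sqrt d,\qquad b=v_0/\gamma,$$

the system becomes

$$u_t=\varepsilon\Delta u-u^2v^2,\qquad v_t=\Delta v+u^2v^2,\qquad 0<x<L, \tag{2}$$

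with $(u,v)=(1,b)$ at $x=0$. We consider solutions with $0\le u\le1$ and $v\ge0$. Throughout, $d\ge1$ and the feed of activator satisfies

$$0\le b\le \tfrac1{128}\min\left(1,\;L^{-2},\;\varepsilon^{1/2}L^{-1}\right). \tag{3}$$

There is then a weakly reacted stationary profile, the flow state F, constructed in Sec. I B. A *pulse* is a solution other than F that depends only on $x$ and $t-y/c$, with $c>0$, and tends to F uniformly in $x$ as $t-y/c\to\pm\infty$.

**Theorem 1 (excitability).** *There are absolute positive constants $L_0,c_0,c_1,C$ with the following property. If $L\ge L_0$ and $d\ge L^{7/4}$, then (2) has a pulse with speed $c_0<c<c_1$ and amplitude $C^{-1}\le\max v\le C\log L$. At $y=0$, for a suitable origin of time and all $t\ge L^{3/2}$,*

$$\frac1L\int_0^Lu\,dx\le C\,\frac{1+\sqrt{t/d}}{L},\qquad v\le 2b+L\exp\Big(-\frac{t-L^{3/2}}{128L^2}\Big). \tag{4}$$

**Theorem 2 (thin gels).** *There is an absolute constant $L_1>0$ such that, for $L\le L_1$, F is the only bounded solution defined for all times. In particular there is no pulse.*

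**Theorem 3 (oscillatory instability).** *Let $b=0$. There is an absolute constant $d_0$ such that, for $d\ge d_0$ and every depth, each stationary profile other than F is linearly unstable. If a profile is strictly stable at $d=1$ and $d$ is increased at fixed $l/d$, it first loses stability through a pair of nonzero imaginary eigenvalues.*

In the variables of (1), Theorem 1 gives pulses for

$$\gamma^{-1}L_0\,d^{1/2}\le l\le\gamma^{-1}d^{15/14},$$

with speed $\gamma c\sqrt d$. Theorem 2 excludes them for $l\le\gamma^{-1}L_1d^{1/2}$.

Below, $C$ and $\kappa$ denote large and small positive absolute constants, which may change from line to line. We use the maximum principle for bounded strong solutions in strips and half strips. It applies because one side carries a Dirichlet condition. The no-flux wall is handled by reflection.

### B. The flow state and spatial bistability

Put

$$\mathcal L=\partial_t-\Delta,\qquad \mathcal L_\varepsilon=\partial_t-\varepsilon\Delta .$$

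Let $G$ be the inverse of $\mathcal L$ on bounded functions defined for all times, with zero value at $x=0$ and no flux at $x=L$. It preserves positivity, and $G1=Lx-x^2/2\le L^2/2$.

A stationary profile has $v=b+w$ and $u=1-w/\varepsilon$, where

$$-w''=(1-w/\varepsilon)^2(b+w)^2 .$$

By (3), $0$ is a subsolution and $4b^2G1\le\min(b,\varepsilon/2)$ is a supersolution. The solution between them defines F.

**Lemma 1.** *F is the only solution defined for all times with $v\le2b$.*

*Proof.* Let $U$ and $V$ be the sup norms of the differences in $u$ and $v$ between two such solutions. The rate increases with $u$, so the maximum principle gives $U\le(L^2/2\varepsilon)\,4bV$. Also $V\le(L^2/2)(4bV+8b^2U)$. Thus $V\le(2bL^2+8b^3L^4/\varepsilon)V$, and the factor is less than 1 by (3). ∎

The same estimate, applied to the linearized equations, shows that F is linearly stable.

For $b=0$, set $W=1-u$ and $X=\sqrt\varepsilon\,x$. The stationary profiles solve

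$$W''+f(W)=0,\qquad f(W)=W^2(1-W)^2,\qquad W(0)=W'(\ell)=0,\qquad \ell=\gamma l/d. \tag{5}$$

A nonzero solution is increasing, with $m=W(\ell)\in(0,1)$ and $W'^2=2\int_W^mf$. The depth $\ell(m)$ is continuous and diverges as $m\to0$ and as $m\to1$, so it has a positive minimum $\ell_*$. Reacted, or "acid", profiles therefore exist exactly when $l\ge\ell_*d/\gamma$.

### C. Diffusion kernels

Let $P_sf(\cdot,t)=e^{s\Delta}f(\cdot,t-s)$, with the homogeneous boundary conditions above. Then $G=\int_0^\infty P_s\,ds$. Reflection gives $\|\Delta P_s\|_{\infty\to\infty}\le C/s$. Comparison with the half line gives $P_s1\le x/\sqrt s$.

The next estimate compares the two diffusion operators, an idea used for such systems by Hollis, Martin and Pierre [11].

**Lemma 2.** *Let $\rho\ge0$ be bounded and $w=G\rho$. Suppose that $\mathcal L_\varepsilon z=\rho$, where $0\le z\le1$ satisfies the homogeneous boundary conditions. Then, for $0<\tau\le s$,*

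$$w\le P_sw+\int_0^\tau P_\sigma\rho\,d\sigma+1+C\log(s/\tau). \tag{6}$$

*If moreover $\rho\le(b+w)^2$, then*

$$w\le C\log(2+L),\qquad w\le C\log\big[(2+x)\log(3+L)\big]. \tag{7}$$

*Proof.* We have $w=P_sw+\int_0^sP_\sigma\rho\,d\sigma$. Since $\rho=\mathcal Lz+(1-\varepsilon)\Delta z$,

$$\int_\tau^sP_\sigma\rho\,d\sigma=P_\tau z-P_sz+(1-\varepsilon)\int_\tau^s\Delta P_\sigma z\,d\sigma\le1+C\log(s/\tau).$$

This proves (6). Now put $k=2+\sup w$, and take $\tau=k^{-2}$ and $s=k^2(1+x)^2$. We obtain $w\le3+C\log[k(1+x)]$. Taking the supremum gives $k\le C\log(2+L)$, and (7) follows. ∎

*Proof of Theorem 2.* For $L\le1$, Lemma 2 with $w=v-b$ and $z=1-u$ gives $\sup v\le C$. Hence

$$\sup v\le b+\tfrac12L^2(\sup v)^2\le b+\tfrac12\sup v$$

when $L$ is small. Lemma 1 concludes the proof. ∎

From now on we view a wave of speed $c$ at $y=0$, as a function of $(x,t)$. Then

$$\Delta=\partial_x^2+\delta\,\partial_t^2,\qquad\delta=c^{-2},$$

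and $\mathcal L$, $\mathcal L_\varepsilon$ are elliptic. Negative times lie ahead of the wave.

Let $p_s(x,x')$ be the heat kernel of $(0,L)$ with our boundary conditions, and let $g_s(t)=(4\pi\delta s)^{-1/2}e^{-(t-s)^2/4\delta s}$. Define

$$G(x,x',t)=\int_0^\infty p_s(x,x')\,g_s(t)\,ds,\qquad \Pi(x,x',t)=\int_0^\infty p_s(x,x')\,\frac ts\,g_s(t)\,ds .$$

The first is the kernel of $G$. The second is the Poisson kernel of $\mathcal L$ in the half strip $t>0$, as one checks on each eigenfunction in $x$.

We need the standard lower bound

$$p_s(x,x')\ge\kappa\,s^{-3/2}\min(x,\sqrt s)\min(x',\sqrt s)\qquad (s\le L^2,\ |x-x'|\le15\sqrt s).$$

It holds because $p_s$ dominates the Dirichlet kernel of $(0,2L)$, for which it is known [12]. Moreover $\int_{t/2}^tg_s(t)\,ds\ge\kappa$ for $t\ge\delta$. Therefore

$$G,\ \Pi\ \ge\ \kappa\,\frac{\min(x,\sqrt t)\,\min(x',\sqrt t)}{t^{3/2}}\qquad(\delta\le t\le L^2,\ |x-x'|\le10\sqrt t). \tag{8}$$

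Finally, $G(x,x',-t)=e^{-t/\delta}G(x,x',t)$.

### D. The truncated model

We now assume $\varepsilon\le L^{-7/4}$. The constant $c_1\ge1$ is fixed in Sec. II A and $c_0<1$ in Sec. II C. The constants used up to that point do not depend on $c_0$. The depth $L$ is taken large last; in particular $b\le c_0^2/2$. Set

$$T=L^{3/2},\qquad \eta=\frac1{\log L},\qquad Q(x)=\frac1{8(x+\eta)^2},\qquad h(t)=e^{c^2t/2}.$$

Let $K=C\log L\ge1$ exceed the first bound in (7). Note that $\mathcal Lh=c^2h/4$ and $\mathcal L_\varepsilon h\ge c^2h/4$.

Take a speed $c\in[c_0,c_1]$ and a continuous function $w$ with $0\le w\le K$. Define $\omega=\min(w,\,b+c^2h/16)$ for $t\le0$ and $\omega=w$ for $t>0$. The truncated rate is

$$\rho=\begin{cases}u^2(b+\omega)^2,&t\le T,\\[2pt] \omega\min(u^2\omega,Q)+u^2b\,(b+2\omega),&t>T.\end{cases} \tag{9}$$

The cap $Q$ forbids a second ignition in the wake.

This rate is Lipschitz and nondecreasing in $u\in[0,1]$, and it vanishes at $u=0$. Hence $\mathcal L_\varepsilon u=-\rho$ has a unique solution $0\le u\le1$ with the boundary conditions of (2). We put

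$$\hat w=G\rho,\qquad \nu=\sup_{t\le0}\frac{(\hat w-b)_+}{h},\qquad\beta=\frac{c^2}{16}-\nu,\qquad V=\hat w+\beta h,$$

and

$$\Phi(w,c)=\big([V]_0^K,\ [c-\beta]_{c_0}^{c_1}\big),$$

where $[\,\cdot\,]_p^q$ is the projection onto $[p,q]$. Determining the speed through a normalization is classical in flame theory [13]. Here $\beta$ measures the mismatch in that normalization.

**Lemma 3.** *$\Phi$ has a fixed point. At a fixed point, $\omega=w$. If $\beta>0$ then $c=c_0$, and if $\beta<0$ then $c=c_1$. With $M=\max_x\hat w(x,0)$, one has $M+\beta\ge c^2/32$, and for $t\le0$,*

$$V\le b+\frac{c^2h}{16},\qquad \hat w\le b+\Big(M+\frac{c^2}{32}\Big)h,\qquad 1-u\le\frac18+(1+c^2)h. \tag{10}$$

*Proof.* Give the convex set of pairs $(w,c)$ the topology of locally uniform convergence. The functions $u$ and $\hat w$ are bounded in $W^{2,p}_{\rm loc}$ for every finite $p$. By uniqueness, they depend continuously on $(w,c)$.

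We have $\rho\le8b^2+C'h^{3/2}$, with $C'$ independent of $(w,c)$. Also $\mathcal Lh^{3/2}=\frac3{16}c^2h^{3/2}$ and $8b^2G1\le b$. It follows that $(\hat w-b)_+/h\le C''h^{1/2}$, uniformly in $(w,c)$. So $\nu$ is bounded and continuous. Thus $\Phi$ is continuous with relatively compact image, and the Schauder-Tychonoff theorem gives a fixed point.

The statements on the sign of $\beta$ follow from the second component of $\Phi$. The first bound in (10) follows from the definition of $\beta$, and it gives $\omega=w$.

For $t\le0$ we have $\rho\le8b^2+c^4h/128$. On this half strip, compare $\hat w$ with $8b^2G1+(M+c^2/32)h$, and compare $1-u$ with $(8b^2/\varepsilon)G1+(1+c^2)h$. This gives the other two bounds. In particular $\nu\le M+c^2/32$, which is the inequality $M+\beta\ge c^2/32$. ∎

We fix such a fixed point. It remains to show that $\beta=0$ and that the cap $Q$ is inactive.

## II. THE TRUNCATED MODEL ANALYSIS

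### A. Upper bound on the speed

Suppose that $\beta\le0$ and $c\ge1$. Then $w\le\hat w$ and $M\ge c^2/32$.

The supremum of $\hat w/h$ over $t\ge0$ is attained at some point $(x_*,t_*)$. Let $A=\hat w(x_*,t_*)$, so that $A\ge c^2/32$. Using (10) for $t\le0$, we have everywhere

$$\hat w\le b+2A\,h(t-t_*),\qquad \rho\le8b^2+8A^2h(t-t_*)^2 .$$

The Gaussian kernel $g_\sigma$ gives $P_\sigma h\le e^{-c^2\sigma/4}h$ and $P_\sigma h^2\le h^2$. Apply (6) at $(x_*,t_*)$ with $s=8/c^2$ and $\tau=1/(32A)\le1/c^2$:

$$A\le2e^{-2}A+\tfrac14A+C+C\log(256A/c^2).$$

With $\lambda=A/c^2\ge1/32$, this yields $c^2\le C(1+\log256\lambda)/\lambda\le C$.

We choose $c_1$ larger than this absolute bound on $c$. By Lemma 3, $\beta<0$ is then impossible.

Thus $0\le\beta\le c^2/16$ and $w=\min(V,K)$. The function $V$ is a nonnegative supersolution of $\mathcal L$, and $V\ge G\rho$. For $t\le T$ we have $\rho\ge u^2\min(V,1)^2$.

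### B. Ignition

We first find a small seed of activator at the leading edge. The argument is a doubling argument of the kind used in Ref. [14].

**Lemma 4.** *There are $x_1\in[0,L]$ and $|t_1|\le\delta$ such that*

$$\int_{|x-x_1|\le1/c}\min(x,1/c)\,V(x,t_1)\,dx\ge\kappa .$$

*Proof.* If $\beta\ge c^2/64$, take $t_1=0$ and $x_1=1/c$. Otherwise $\hat w\ge c^2/64$ at some point $Z_0$ with $t=0$.

Use the Euclidean coordinates $Z=(x,-ct)$ and put $D(Z)=1/c-|Z-Z_0|$. Maximize $D^2\hat w$ over the part of the strip where $D\ge0$. Let $Z_1=(x_1,-ct_1)$ be a maximizer and $A=\hat w(Z_1)$. Then $AD(Z_1)^2\ge1/64$, so $c^2\le64A$.

In the disc of radius $A^{-1/2}/16$ about $Z_1$ we have $\hat w\le4A$, and hence $\rho\le CA^2$. Interior and boundary elliptic estimates give $|\nabla\hat w|\le CA^{3/2}$ in the disc of half that radius. So $\hat w(x,t_1)\ge A/2$ for $|x-x_1|\le\kappa A^{-1/2}$. Since $\hat w$ vanishes at $x=0$, this forces $x_1\ge\kappa A^{-1/2}$. The integral is therefore at least $\kappa A\,(A^{-1/2})^2=\kappa$. ∎

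Let $r_0=C/c$, with $C$ so large that $r_0\ge\max(1,1/c)$ and, by (10), $u\ge3/4$ for $t\le-r_0^2$.

A *layer of size* $r\ge r_0$ is an interval $J\subset[r,L]$ of length $r$. For $n\ge-2$ define

$$I_n=[nr^2,(n+1)r^2],\qquad m_n(J)=\frac1r\int_{I_n}\!\int_J\rho\,dx\,dt .$$

We only use windows with $(n+1)r^2\le T$. The layer is *fresh at* $n$ if $m_{-2}+\dots+m_n\le\kappa_0$. The absolute constant $\kappa_0<1$ is fixed in the next proof.

**Lemma 5.** *If $J$ is fresh at $n\ge-1$, and $V\ge a$ on $J\times I_n$ with $0\le a\le1$, then $m_n\ge\kappa a^2r^2$.*

*Proof.* Take smooth nonnegative bumps of unit integral, $\zeta(x)$ in $J$ and $\varphi_j(t)$ in $I_j$, rescaled from a fixed bump. Put $\bar u_j=\iint u\,\zeta\varphi_j$ and $\chi(t)=\int_{-\infty}^t(\varphi_{-2}-\varphi_n)$. Testing $\mathcal L_\varepsilon u=-\rho$ against $\zeta\chi$ gives

$$\bar u_{-2}-\bar u_n=\iint\rho\,\zeta\chi-\varepsilon\iint u\,(\zeta''\chi+\delta\zeta\chi'')\le C\kappa_0+C\varepsilon(n+4).$$

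Here $\bar u_{-2}\ge3/4$, and $\varepsilon(n+4)\le\varepsilon(T+3)\to0$ as $L\to\infty$. For $\kappa_0$ small we obtain $\bar u_n\ge1/2$. By Jensen's inequality, $\int_{I_n}\int_Ju^2\ge\kappa r^3$. The claim follows from $\rho\ge a^2u^2$. ∎

By (8), if $J'$ is a layer of size $r$ that meets $J$, then

$$V\ge\kappa\,m_n(J)\quad\text{on }J'\times I_{n+2}. \tag{11}$$

Take $J'=J$ and apply Lemma 5. For a suitable absolute $\kappa_1\le1$, the numbers $Y_n=\kappa_1r^2m_n$ satisfy

$$Y_{n+2}\ge Y_n^2\qquad\text{whenever }J\text{ is fresh at }n+2. \tag{12}$$

To start this recursion we need $Y\ge2$. Quadratic autocatalysis on a half line with an absorbing end is at the critical Fujita exponent [15]. As in that theory, all length scales contribute equally, and their sum is large.

**Lemma 6.** *There is an absolute $C_1$ such that, for $C_1/c\le R\le L^{1/2}$, some layer $J_R$ of size $R$ either is not fresh at $2$ or has $Y_2\ge2$.*

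*Proof.* For $r_0\le r\le R$, let $J_r=[x_1+r,x_1+2r]$ if $x_1\le L/2$, and $J_r=[x_1-2r,x_1-r]$ otherwise.

Since $V$ is a supersolution, it dominates the Poisson integral of its values at $t_1$. Lemma 4 and (8) then give $V\ge\kappa r^{-2}$ on $J_r\times[2r^2,3r^2]$. If $J_r$ is fresh at 2 we apply Lemma 5. If it is not, it has already reacted by more than $\kappa_0$. In both cases

$$\int_{-2r^2}^{3r^2}\!\int_{J_r}\rho\ \ge\ \kappa/r .$$

Take $r=R/2,\dots,R/2^j$, with $R/2^j\ge r_0$. These layers have disjoint interiors. For sources in the corresponding boxes and points of $J_R\times[2R^2,3R^2]$, (8) gives $G\ge\kappa r/R^2$. Summing the $j$ contributions, we get $V\ge\kappa j/R^2$ there.

If $J_R$ is fresh at 2, Lemma 5 gives $Y_2\ge\kappa j^2$. We fix $j$ so that this is at least 2, and choose $C_1$ so that $C_1/c=2^jr_0$. ∎

Combining Lemma 6 with (12), we obtain for $k\ge0$

$$Y_{2+2k}(J_R)\ge2^{2^k}\qquad\text{if }J_R\text{ is fresh at }2+2k. \tag{13}$$

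### C. Lower bound on the speed

Suppose that $c=c_0$, and take $R=C_1/c$. For $x\in J_R$, (10) gives $V(x,-3R^2)\le c^2$.

Sources in $J_R\times I_n$ act on this point with a time lag between $-(n+4)R^2$ and $-R^2$. By (8) and the formula for $G$ at negative times, the kernel is at least $R^{-1}e^{-C(n+4)}$. Since $V\ge G\rho$,

$$m_n\le c^2e^{C(n+4)},\qquad Y_n\le e^{C(n+4)}, \tag{14}$$

with $C$ absolute.

Choose $k$ with $2^{2^k}>e^{C(2k+6)}$. Then choose $c_0$ so small that the first bound in (14) makes $J_R$ fresh at $2+2k$. The second bound now contradicts (13).

Hence $c>c_0$, and Lemma 3 gives $\beta=0$. Section II A then gives $c<c_1$. Lemma 2 applies to $\hat w$, so $\hat w\le K$. We conclude that

$$w=V=G\rho,\qquad c_0<c<c_1,$$

and that $w$ satisfies (7).

### D. Exhaustion of the substrate

We next show that the reaction invades the whole depth well before time $T$.

**Lemma 7.** *Let $L^{2/5}\le r\le L^{9/20}$. Every layer of size $r$ has a burst, that is, an index $n\le4L/r$ with $m_n\ge\kappa_0/10$.*

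*Proof.* Let $N(J)$ be the first index at which $J$ is not fresh.

First suppose that $N=N(J)\le4L/r$. The terms $m_n$ with $n\le N$ and $Y_n<2$ add up to at most $CL/r^3\le CL^{-1/5}$, which is less than $\kappa_0/2$. If $Y_n\ge2$ and $n+2<N$, then (12) gives $m_{n+2}\ge2m_n$. So, within each parity class of indices below $N$, the remaining terms add up to at most twice the largest one. Including $m_N$, we find $\kappa_0/2\le5\max_{n\le N}m_n$. Thus $J$ has a burst at some $n\le N$.

Now let $J'$ be a layer of the same size meeting $J$. By (11), $V\ge\kappa$ on $J'\times I_{n+2}$. If $J'$ were fresh at $n+2$, Lemma 5 would give $m_{n+2}(J')\ge\kappa r^2>\kappa_0$, a contradiction. Hence $N(J')\le N(J)+2$.

While a layer is fresh, $Y_n\le r^2$. So (13) gives $N(J_r)\le C\log L\le L/r$. Any layer of size $r$ is reached from $J_r$ in at most $L/r+1$ steps. By induction along such a chain, $N\le4L/r$ for all of them. ∎

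Since $Lr\le L^{29/20}\ll T$, each burst window $I_n$ lies in $[-T/8,T/8]$, and the corresponding $I_{n+2}$ lies in $[0,T/8]$.

**Lemma 8.** *Let $E(x)=x^2\log L$ for $x\le L^{2/5}$, and $E(x)=\min(x^2,T)$ otherwise. For $t\ge T$,*

$$u(x,t)\le\frac C{E(x)}+\frac{8\varepsilon t}{x^2}. \tag{15}$$

*Proof.* We begin with two lower bounds on $w$.

(i) Given $x$, take at least $\kappa\sqrt T/r$ disjoint layers of size $r=L^{2/5}$. Place them in $[x+\sqrt T,x+2\sqrt T]$ if $x\le L/2$, and in $[x-2\sqrt T,x-\sqrt T]$ otherwise. Adding their bursts by means of (8), we get

$$w(x,t)\ge\kappa\min(x/\sqrt T,1)\qquad(T/2\le t\le T). \tag{16}$$

(ii) Let $x\le2L^{2/5}$, and use the layers $[r,2r]$ for the dyadic values of $r$ in $[L^{2/5},L^{9/20}]$. By (8), each burst contributes at least $\kappa x/r$ to $w$ during a window $I^{(r)}\subset[0,T/8]$ of length $r^2$. The sources are disjoint, so the contributions add, and

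$$w^2\ge\kappa x^2\sum_rr^{-2}\,\mathbf 1_{I^{(r)}}(t).$$

The sum has at least $\kappa\log L$ terms.

Fix $x_*\in(0,L]$. By (i) or (ii), on $|x-x_*|\le x_*/2$ we have $w^2\ge\Gamma(t)$, where

$$\Gamma=\sum_i\Gamma_i\mathbf 1_{I^{(i)}},\qquad \Gamma\le C,\qquad \int\Gamma\,dt\ge\kappa E(x_*).$$

Here the $\Gamma_i$ are positive constants, and the intervals lie in $[0,T]$ and have length at least 1. Replace each indicator by a smooth bump below it, and integrate. This gives a function $B(t)$ with

$$B(0)=0,\qquad 0\le B'\le\Gamma/2,\qquad |B''|\le C\Gamma,\qquad B(T)\ge\kappa E(x_*).$$

Consider

$$U=\frac1{1+B(t)}+\frac4{x_*^2}\big[(x-x_*)^2+2\varepsilon t\big].$$

The bracket is annihilated by $\mathcal L_\varepsilon$. Hence, for $t\ge0$,

$$\mathcal L_\varepsilon U+\Gamma U^2\ge\frac{\Gamma-B'+\varepsilon\delta B''-2\varepsilon\delta B'^2}{(1+B)^2}\ge0,$$

because $\varepsilon\delta$ is small. On the other hand $\mathcal L_\varepsilon u+\Gamma u^2\le0$.

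We have $U\ge1$ at $t=0$ and at $|x-x_*|=x_*/2$. If the region meets the wall, then $U_x\ge0$ at $x=L$. The maximum principle gives $u\le U$. Setting $x=x_*$ proves (15). ∎

### E. Recovery

We first bound the activator in the wake. For $t>T$, (9) gives

$$(\mathcal L-Q-2b)\,w\le b^2 .$$

Let $\psi=(x+\eta)^{1/2}$, so that $-\psi''=2Q\psi$. By (3), $2b\le Q/2$. Therefore

$$(\mathcal L-Q-2b)\,\psi\ge\frac{Q\psi}2=\frac1{16\psi^3},\qquad\psi'>0 .$$

This strict positive supersolution shows that the maximum principle holds for $\mathcal L-Q-2b$.

Let $L^{2/3}\le R\le L$. On $0<x<R$ we have $Q/2\ge1/(64R^2)$. So $\psi\,e^{-(t-T)/128R^2}$ is a supersolution there. Moreover $A\psi$ absorbs the source $b^2$ as soon as $A\ge16b^2(2R)^{3/2}$.

Take $R=L$ and the smallest such $A$. Since $w\le K$ at $t=T$, comparison gives

$$w\le K\eta^{-1/2}\psi\,e^{-(t-T)/128L^2}+64b^2L^2\qquad(t\ge T). \tag{17}$$

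The last term is at most $b/2$.

Next take $R=L^{2/3}$ and $A=KR^{-1/2}$, so that $A\psi\ge K$ at $x=R$. Comparison gives

$$w\le K\psi\,\big(R^{-1/2}+\eta^{-1/2}e^{-(t-T)/128R^2}\big).$$

This bound is trivial for $x\ge R$. As $T/R^2=L^{1/6}$, we conclude that

$$w\le2KL^{-1/3}\psi\qquad(t\ge2T). \tag{18}$$

**Lemma 9.** *For $t>T$ one has $u^2w\le Q$.*

*Proof.* For $t\ge L^2\log^2L$, (17) gives $w\le b/2+o(L^{-2})$, which is less than $1/(32L^2)\le Q$.

Now let $T<t\le L^2\log^2L$. We show that $(x+\eta)^2u^2w\to0$ uniformly as $L\to\infty$. By (15), $u\le u_1+u_2$, where

$$u_1=\min(1,C/E),\qquad u_2=\min(1,8\varepsilon t/x^2).$$

It suffices to bound the three quantities $\eta^2w$, $x^2u_1^2w$ and $x^2u_2^2w$.

*First term.* We have $\eta^2w\le\eta^2K\le C/\log L$.

*Second term.* For $x\le L^{2/5}$, we have $x^2u_1^2\le C/[(1+x^2)\log L]$. The second bound in (7) then gives

$$x^2u_1^2w\le C\,\frac{\log\log L}{\log L}.$$

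For $x>L^{2/5}$, we have $xu_1\le C/x+CL/T\le CL^{-2/5}$, and $w\le K$ suffices.

*Third term.* For $t\le2T$,

$$x^2u_2^2w\le8\varepsilon tK\le CL^{-1/4}\log L .$$

For $t\ge2T$, we use $x^2u_2^2\psi\le C(1+\varepsilon t)^{5/4}$ and $\varepsilon t\le L^{1/4}\log^2L$. By (18),

$$x^2u_2^2w\le C\,L^{5/16-1/3}(\log L)^{7/2}.$$

All these bounds tend to zero, since $5/16<1/3$. ∎

*Proof of Theorem 1.* By Lemma 9, the rate (9) equals $u^2(b+w)^2$ everywhere. So $u$ and $v=b+w$ form a travelling wave of (2), with $c_0<c<c_1$. It is smooth by elliptic regularity.

By (10) and (17), $\limsup\max_xv\le2b$ as $t\to\pm\infty$. Any sequence of translates going to $\pm\infty$ therefore has a subsequence converging locally uniformly to a solution with $v\le2b$. By Lemma 1 this limit is F. Thus the wave tends to F at both ends.

The amplitude bounds follow from (16) and (7), and they show that the wave differs from F. Integrating $u\le u_1+u_2$ over $x$ gives the first estimate in (4). The second follows from (17). ∎

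## III. OSCILLATORY INSTABILITY OF THE ACID STATE

We now prove Theorem 3. The profiles (5) depend only on $\ell$, so $d$ can be varied without changing them. Fiedler used the Lewis number in this way for porous catalysts [16].

Let $W$ be a nonzero solution of (5), with maximum $m$. Write $1-u=W+p\,e^{\varepsilon st}$ and $v=\varepsilon(W+q\,e^{\varepsilon st})$. The linearized equations are

$$(d\,s+H+\alpha)\,p=\mu q,\qquad(s+H-\mu)\,q=-\alpha p. \tag{19}$$

Here $H=-\partial_X^2$ with the boundary conditions of (5), and

$$0\le\alpha=2W^2(1-W)\le2m^2,\qquad 0\le\mu=2W(1-W)^2\le2m .$$

*The activator alone is unstable.* Let $X_0$ be the point where $W=m/2$. On $[0,X_0]$, the first integral gives $\kappa m^{3/2}\le W'\le Cm^{3/2}$. Hence $X_0\le Cm^{-1/2}$ and $\int_0^{X_0}Wf(W)\,dX\ge\kappa m^{5/2}$.

Since $\mu W=2f(W)$, any Lipschitz function $\chi$ satisfies

$$\int_0^\ell\big[(\chi W)'^2-\mu\chi^2W^2\big]\,dX=\int_0^\ell\big[\chi'^2W^2-\chi^2Wf(W)\big]\,dX .$$

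Let $\chi=1$ on $[0,X_0]$, and let it decrease linearly to zero over a length $\Lambda m^{-1/2}$, stopping at $\ell$ if necessary. The first term on the right is at most $m^{5/2}/\Lambda$, and $\int\chi^2W^2\le C\Lambda m^{3/2}$. Fixing a large absolute $\Lambda$, we find that $\mu-H$ has an eigenvalue at least $2\kappa_2m$, with $\kappa_2$ absolute.

*A spectral gap.* We have $\int f(W)\,dX=W'(0)\le Cm^{3/2}$, and $\mu\le4f(W)/m$ beyond $X_0$. So

$$\int_0^\ell\mu\,dX\le2mX_0+4W'(0)/m\le Cm^{1/2}.$$

For $s>0$, the kernel of $(s+H)^{-1}$ is at most $s^{-1/2}$ on the diagonal. By the Birman-Schwinger bound [17], the number of eigenvalues of $\mu-H$ above $s$ is therefore at most $s^{-1/2}\int\mu$. At $s=\kappa_2m$ this is an absolute constant. Hence some $s_0\in[\kappa_2m,2\kappa_2m]$ lies at distance at least $\kappa m$ from the spectrum of $\mu-H$.

*The substrate cannot compensate.* Multiply the right side of the second equation in (19) by $\theta\in[0,1]$, and eliminate $p$:

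$$q=-\theta\,(s+H-\mu)^{-1}\alpha\,(d\,s+H+\alpha)^{-1}\mu\,q .$$

On the line $\operatorname{Re}s=s_0$, the operator on the right has $L^2$ norm at most

$$\frac Cm\cdot\frac{4m^3}{d\,s_0}\le\frac Cd .$$

For $d\ge d_0$, no eigenvalue meets this line as $\theta$ varies.

The linearized generator is a bounded perturbation of a nonpositive self-adjoint operator with compact resolvent. Its eigenvalues with $\operatorname{Re}s\ge0$ thus stay in a bounded set, and the number of them to the right of the line does not depend on $\theta$. At $\theta=0$ this number is at least one. The profile is therefore unstable at $\theta=1$.

Finally, $s=0$ in (19) forces $p=q$ and $(H+\alpha-\mu)p=0$. This condition does not involve $d$. A profile that is strictly stable at $d=1$ thus never has a zero eigenvalue. Since it is unstable at $d_0$, a pair of nonzero eigenvalues must first reach the imaginary axis at some $d\in(1,d_0)$. ∎

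## IV. DISCUSSION AND CONCLUSION

For $d=1$, the sum $u+v$ is constant on any bounded wave. The remaining scalar equation has a gradient structure and carries no travelling pulse. Theorem 1 shows that a fast activator suffices to create one, with a single reaction step and no kinetic inhibitor.

Theorems 1 and 2 determine the critical depth up to a constant factor: it is of order $d^{1/2}$, the width of the reaction front. By contrast, at zero activator feed the acid profiles appear only at $l=\ell_*d/\gamma$. For large $d$, the pulses thus occupy the entire monostable range above a fixed multiple of $d^{1/2}$. They also persist beyond the appearance of the acid profiles, since $d^{15/14}\gg d$. By Theorem 3 those profiles are unstable, so F is the only linearly stable profile throughout this range.

The estimates (4) make quantitative the observation of Ref. [1] that recovery is governed by the geometry. In the units of (1), the activator leaves the gel in a time at most of order $(l^2/d)\log L$. The mean substrate concentration stays below $1/2$ for a time at least of order $l^2$, which is the diffusion time across the gel.

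The results have limitations. The constants have not been optimized, and the theorems do not reach the value $d=5.5$ used in the simulations of Ref. [1]. The exponent $15/14$ comes from the estimates of Sec. II E and is not claimed to be optimal. We have not proved stability or uniqueness of the pulses. Theorem 3 establishes the oscillatory instability but does not describe the resulting nonlinear oscillations. Finally, the analysis concerns the simple model in a straight strip; it leaves out the acid-base equilibria and the coupling to the stirred tank.
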